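\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\spr}{\mathsf{p}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\OV}{\mathrm{OV}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Semi-classical limit of Einstein--Dirac stars]{Semi-classical limit of Einstein--Dirac stars and the Oppenheimer--Volkoff mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oppenheimer and Volkoff computed the maximal mass of a neutron star by coupling the Einstein equations to an ideal Fermi fluid. Ruffini and Bonazzola argued in 1969 that this model should emerge from the Einstein--Dirac system with all bound states filled up to a Fermi level. We prove this for static, spherically symmetric solutions. As $\hbar\to0$, every Oppenheimer--Volkoff star is a limit of such Einstein--Dirac stars, there are no other limits of positive mass, and the maximal mass and particle number converge to the Oppenheimer--Volkoff values. We also obtain Einstein--Vlasov steady states as limits, and we show that Dirac fields obey Buchdahl's bound $2m/r\leq 8/9$ up to an explicit quantum error, the constant $8/9$ being optimal.
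\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
We study static, spherically symmetric space-times with metric
$$-A(r)^2dt^2+\frac{dr^2}{w(r)^2}+r^2d\Omega^2,\qquad w=\sqrt{1-\frac{2m(r)}{r}}.$$
For an energy density $\rho$ and a radial pressure $p$, the Einstein equations reduce to
\begin{equation}\label{E}
m(r)=4\pi\int_0^r r'^2\rho\,dr',\qquad \frac{\partial_rA}{A}=\frac{m+4\pi r^3p}{r^2w^2},
\end{equation}
and we impose
\begin{equation}\label{BC}
A>0\textup{ on }(0,\infty),\qquad \inf w>0,\qquad A(\infty)=1.
\end{equation}
The total mass is $M=m(\infty)$. The matter consists of spin-$\frac12$ fermions. We set their mass and the speed of light equal to one, choose the unit of length so that Newton's constant is $\hbar^3$, and absorb this constant into $\rho$ and $p$. Then $\hbar$ is the ratio of the fermion mass to the Planck mass, which is about $10^{-19}$ for the neutron.

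In the classical description, the particles have a phase-space density depending on their energy and angular momentum. By a \textit{profile} we mean a Lipschitz function $\Phi:[0,1]\times[0,\infty)\to[0,1]$. With $v=(v_1,v_\perp)\in\R\times\R^2$ and $\langle v\rangle=\sqrt{1+|v|^2}$, the associated number density, energy density and pressure are
\begin{equation}\label{cl}
(\nu_\Phi,\rho_\Phi,p_\Phi)(r,h):=\frac{2}{(2\pi)^3}\int_{\langle v\rangle<h}\Phi\Big(\frac{\langle v\rangle}{h},r|v_\perp|\Big)\Big(1,\langle v\rangle,\frac{v_1^2}{\langle v\rangle}\Big)dv.
\end{equation}
A \textit{classical star} is a triple $(A,m,\mu)$, with a constant $\mu>0$ and $m\not\equiv0$, which solves \eqref{E}--\eqref{BC} with the sources \eqref{cl} evaluated at $h=\mu/A(r)$. Its \textit{central value} is $\zeta=\mu/A(0+)\in(1,\infty]$, and its (rescaled) particle number is
\begin{equation}\label{number}
\cN=4\pi\int_0^\infty \frac{r^2\nu}{w}\,dr.
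\end{equation}
Classical stars are steady states of the Einstein--Vlasov system \cite{RR}. The profile $\Phi\equiv1$ is the ideal Fermi gas at zero temperature, and it gives the \textit{Oppenheimer--Volkoff stars} \cite{OV}. Their structure is well understood \cite{Makino,HRU}. We need the following form of the theory, a proof of which is included in Appendix \ref{app:OV}.

\begin{theorem}[The Oppenheimer--Volkoff family]\label{thm:OV}
Let $\Phi\equiv1$.
\begin{enumerate}[$(i)$]
\item For each $\zeta\in(1,\infty]$, there is exactly one classical star with central value $\zeta$. It has $\mu<1$, and it depends continuously on $\zeta\in(1,\infty)$ in the uniform norm.
\item Its mass $M(\zeta)$ and particle number $\cN(\zeta)$ are continuous on $(1,\infty]$ and tend to zero as $\zeta\to1$.
\end{enumerate}
\end{theorem}

In particular, the \textit{Oppenheimer--Volkoff limits}
$$M_{\OV}:=\max_\zeta M(\zeta),\qquad \cN_{\OV}:=\max_\zeta\cN(\zeta)$$
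are finite. Numerically, $M_{\OV}\approx0.384$, which is about $0.7$ solar masses for neutrons. The star with $\zeta=\infty$ has infinite central density.

Another basic fact of the classical theory is Buchdahl's inequality
\begin{equation}\label{Buchdahl}
\frac{2m(r)}{r}\leq\frac89,
\end{equation}
found for fluids in \cite{Buchdahl}. Andr\'easson \cite{A1} proved it whenever $p\geq0$ and $p+2p_T\leq\rho$, where $p_T$ is the tangential pressure, and showed that thin Vlasov shells saturate it \cite{A2}.

In the quantum description, no equation of state is postulated. The fermions solve the Dirac equation in the metric that they generate. In the variable $x=\int_0^r\frac{dr'}{Aw}$, separation of the angles leads to the operators
\begin{equation}\label{H}
H_\kappa=-i\hbar\sigma_2\partial_x+K\sigma_1+A\sigma_3,\qquad K=\frac{\hbar\kappa A}{r},\qquad\kappa\in\mathbb{Z}\setminus\{0\},
\end{equation}
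on $L^2((0,\infty),dx;\mathbb{C}^2)$, where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. A real normalized eigenfunction $u=(a,b)$, with $H_\kappa u=\omega u$, represents a \textit{shell} of $2|\kappa|$ one-particle states. We put
$$n=a^2+b^2,\qquad \alpha=2ab,\qquad\beta=a^2-b^2,\qquad P=\omega n-K\alpha-A\beta.$$
A family of shells with occupation numbers $\theta_j\in[0,1]$ has the sources
\begin{equation}\label{qu}
(\nu,\rho,p)=\frac{1}{4\pi r^2A^2}\sum_jc_j\big(An_j,\ \omega_jn_j,\ P_j\big),\qquad c_j=2\hbar^3|\kappa_j|\theta_j
\end{equation}
(see \cite{FSY,LHHD,AB}). A \textit{static solution of the Einstein--Dirac system} consists of a metric with $A(0)>0$ and a finite, non-empty family of occupied shells with $0<\omega_j<1$, such that \eqref{E}, \eqref{BC} and \eqref{qu} hold, $\rho$ and $p$ are bounded, and $M<\infty$. It contains $N=\sum_j2|\kappa_j|\theta_j$ particles, and $\cN=\sum_jc_j=\hbar^3N$.

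A \textit{$\Phi$-filling at level $\mu$} assigns to each shell with $\omega>0$ the occupation number
$$\theta=\Phi(\omega/\mu,\hbar|\kappa|)\ \textup{ if }\omega<\mu,\qquad\theta\in[0,\Phi(1,\hbar|\kappa|)]\ \textup{ if }\omega=\mu,\qquad\theta=0\ \textup{ if }\omega>\mu.$$
A \textit{quantum star} is a static solution whose occupation numbers form a $\Phi$-filling at some level $\mu\in(0,1)$. Its central value is again $\mu/A(0)$. When $\Phi\equiv1$, every state below the Fermi level $\mu$ is occupied, and we speak of a \textit{Fermi star}.

This model is due to Ruffini and Bonazzola \cite{RB}, who argued by formal asymptotics that it reproduces the Oppenheimer--Volkoff theory for large $N$. Finster, Smoller and Yau \cite{FSY} computed solutions with two fermions, whose existence near the Newtonian limit was then proved by Rota Nodari \cite{RN} and Stuart \cite{Stuart}. Solutions with one large shell were computed in \cite{LHHD}. Andr\'easson and Blomqvist \cite{AB} found numerically that these resemble Einstein--Vlasov steady states and satisfy \eqref{Buchdahl}. They also found regions where $p<0$, so the theorem of \cite{A1} does not cover Dirac fields.

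For Newtonian gravity, the passage from quantum to classical stars is a theorem. Lieb and Yau \cite{LY} derived Chandrasekhar's theory from a many-body Hamiltonian, and Choi, Hong and Seok \cite{CHS} derived Vlasov--Poisson steady states from Hartree steady states. Both works concern global minimizers of an energy.

\subsection{Main result}
We establish the corresponding statement in general relativity, for stars of arbitrary central redshift.

\begin{theorem}[Main theorem]\label{main}\leavevmode
\begin{enumerate}[$(i)$]
\item (Existence with given central value) Let $\zeta\in(1,\infty)$. For all small $\hbar$, there is a Fermi star with central value $\zeta$. As $\hbar\to0$, its data $(A,m,\mu,\cN)$ converge, uniformly on $[0,\infty)$, to those of the Oppenheimer--Volkoff star with central value $\zeta$.
\item (Existence with given particle number) Let $J\subset(0,\cN_{\OV})$ be compact. If $\hbar$ is small enough, then for every $N$ with $\hbar^3N\in J$ there is a Fermi star with $N$ particles.
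\item (Convergence of arbitrary Fermi stars) Consider any sequence of Fermi stars with $\hbar_i\to0$ and $\inf_iM_i>0$. There is an Oppenheimer--Volkoff star, with $\zeta\in(1,\infty]$, such that along a subsequence
$$(M_i,\cN_i,\mu_i)\to(M,\cN,\mu),$$
and $(A_i,m_i,\nu_i,\rho_i,p_i)\to(A,m,\nu,\rho,p)$ locally uniformly on $(0,\infty)$.
\item (The Oppenheimer--Volkoff limit) With the suprema taken over all Fermi stars,
$$\lim_{\hbar\to0}\,\big(\sup M\big)=M_{\OV},\qquad\lim_{\hbar\to0}\,\hbar^3\big(\sup N\big)=\cN_{\OV}.$$
\end{enumerate}
\end{theorem}

The proof yields two further results.

\begin{theorem}[Einstein--Vlasov steady states]\label{thm:EV}
Let $\Phi$ be any profile. Every classical star with $\zeta<\infty$ and $\mu<1$ is a limit of quantum stars with profile $\Phi$, in the sense of Theorem \ref{main} $(i)$.
\end{theorem}

\begin{theorem}[Buchdahl's inequality for Dirac fields]\label{thm:B}\leavevmode
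\begin{enumerate}[$(i)$]
\item There is an absolute constant $C$ such that every static solution of the Einstein--Dirac system satisfies, for all $r>0$,
$$\frac{2m(r)}{r}\leq\frac89+C\epsilon(r)^{1/5},\qquad\epsilon(r):=\frac{1}{\kappa_0+r/\hbar},$$
where $\kappa_0$ is the smallest $|\kappa_j|$ among the occupied shells.
\item There are static solutions with $\kappa_0\to\infty$ and $\sup_r2m/r\to\frac89$.
\end{enumerate}
\end{theorem}

To our knowledge, these are the first rigorous derivations of the Oppenheimer--Volkoff and Einstein--Vlasov equilibria from the Einstein--Dirac system. No stability or non-degeneracy assumption is made in the existence statements. In Theorem \ref{main} $(iii)$, no upper bound on the mass, radius, density or redshift is assumed.

\begin{remark}
$(i)$ As in \cite{RB,FSY,AB}, the metric is classical and the polarization of the Dirac sea is omitted. Shells exactly at the Fermi level may be partially occupied, as is usual in Hartree theory. We do not claim that the stars we construct have closed shells.\\
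$(ii)$ Theorem \ref{thm:B} $(i)$ applies to the one-shell solutions of \cite{LHHD,AB}, and gives $\sup2m/r\leq\frac89+C|\kappa|^{-1/5}$ at every redshift. Whether $\frac89$ is sharp for the Einstein--Dirac system was asked in \cite{AB}. Our saturating solutions have many shells, and the one-shell case considered there is not settled here.
\end{remark}

\subsection{Outline of the proof}
The guiding idea comes from Choi, Hong and Seok \cite{CHS}. One freezes the self-consistent field, builds both the quantum and the classical state in that field, and compares them by a Weyl's law which allows the field to vary with $\hbar$. The gap between the Fermi level and the continuous spectrum makes the long-range tail of the field harmless. Here the frozen field is the metric, and the comparison is Proposition \ref{Weyl}.

In \cite{CHS}, the argument is closed by minimality. That is not available here, because $H_\kappa$ is unbounded below and the family of Theorem \ref{thm:OV} contains unstable stars. For existence, we use instead that the classical problem with given central value is of Volterra type, hence contractive in a weighted norm. The quantum problem is non-local and discontinuous, but Weyl's law makes it a uniformly small perturbation. This suffices for a topological fixed point theorem.

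For the converse, we must show that every Fermi star has a metric to which Weyl's law applies. The key observation is that, after a weighted average, the number density of a positive-frequency mode is bounded by its energy density, in any metric. Inserted into a Riccati equation, this gives an absolute bound on the gravitational acceleration times $r$. The classical energy conditions then hold on average up to a quantum error, and Theorem \ref{thm:B} $(i)$ follows. This excludes the formation of a horizon in the limit. Eigenvalue counting and the equation of hydrostatic balance exclude the loss of particles at the center and at infinity.

\subsection{Organization of the rest of the paper}
Section 2 collects identities for the Dirac and Einstein equations. Sections 3 and 4 contain the two tools, namely Weyl's law and Buchdahl's inequality. Quantum stars are constructed in Section 5. Section 6 gives uniform bounds for Fermi stars, and Section 7 identifies their limits. The main theorem is completed in Section 8. The appendices prove Theorem \ref{thm:OV} and Theorem \ref{thm:B} $(ii)$.

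\section{Preliminaries}

\subsection{The radial Dirac operator}
We call a metric \textit{admissible} if $A>0$ and $0<w\leq1$ are continuous on $[0,\infty)$, have positive limits at infinity, and satisfy $A=A(0)+O(r^2)$ and $w=1+O(r^2)$ as $r\to0$. The metric of a static solution is admissible, and it is smooth for $r>0$.

For an admissible metric, $A/r-1/x$ is bounded. Thus $H_\kappa$ is a bounded perturbation of the free operator $-i\hbar\sigma_2\partial_x+\hbar\kappa\sigma_1/x$, and the following facts are standard \cite{Thaller,Weidmann}. The operator is essentially self-adjoint on $C_c^\infty(0,\infty)$. Its spectrum in $(-A(\infty),A(\infty))$ consists of isolated simple eigenvalues, whose eigenfunctions are $O(r^{|\kappa|})$ at the origin and decay exponentially. Moreover,
\begin{equation}\label{sym}
\sigma_1H_\kappa\sigma_1=-H_{-\kappa}.
\end{equation}

We write $D=\frac\hbar2\partial_x$ and $W=A+|K|$. The eigenvalue equation reads
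\begin{equation}\label{ode}
\hbar\partial_xa=-Ka+(A+\omega)b,\qquad\hbar\partial_xb=Kb+(A-\omega)a,
\end{equation}
and it gives
\begin{equation}\label{bil}
Dn=A\alpha-K\beta,\qquad D\alpha=An-\omega\beta,\qquad D\beta=\omega\alpha-Kn.
\end{equation}
Since $\hbar^2|\partial_xu|^2=(\omega^2+K^2+A^2)n-2\omega(K\alpha+A\beta)$, we obtain a radial form of the Gordon decomposition:
\begin{equation}\label{Gordon}
\begin{gathered}
\omega P=\hbar^2|\partial_xu|^2+KD\beta-AD\alpha,\\
\omega K\alpha=K^2n+KD\beta,\qquad\omega A\beta=A^2n-AD\alpha.
\end{gathered}
\end{equation}
Note that $|\alpha|,|\beta|\leq n$. Integrating the last two identities in \eqref{bil} against a locally Lipschitz weight $f\geq0$ for which the boundary terms vanish, we get
\begin{equation}\label{weight}
\max\Big\{\int fAn\,dx,\ \int f|K|n\,dx\Big\}\leq|\omega|\int fn\,dx+\int|Df|n\,dx.
\end{equation}
In particular,
\begin{equation}\label{one}
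\int An\,dx\leq|\omega|,\qquad\int|K|n\,dx\leq|\omega|.
\end{equation}
Hence zero is never an eigenvalue. If $|\omega|\leq\mu<A(\infty)$, the first inequality confines a fixed fraction of $n$ to a bounded interval, and the second then bounds $\hbar|\kappa|$. So a filling at level $\mu$ has finitely many occupied shells.

\subsection{Scale-invariant form of the Einstein equations}
Consider a static solution. We introduce the variable $s\in\R$ by $ds=\frac{dr}{rw}=\frac{A}{r}dx$, denote $\partial_s$ by a dot, and set $y=\dot A/A$ and $z=y+2w$. We also define
$$(\sn,\se,\spr,\sq,\st,\sg):=\frac1{A^2}\sum_jc_j\big(An_j,\ \omega_jn_j,\ P_j,\ K_j\alpha_j,\ A\beta_j,\ (\omega_j+W_j)n_j\big).$$
Thus $(\sn,\se,\spr,\sq)=4\pi r^2(\nu,\rho,p,2p_T)$ and $\se=\spr+\sq+\st$. We have $|\st|\leq\sn$, and $\sg$ dominates the absolute values of all the other quantities. By \eqref{bil}, $\dot P=-\dot K\alpha-\dot A\beta$. Together with \eqref{E}, this yields
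\begin{equation}\label{sys}
\dot r=rw,\qquad\dot w=\frac{1-w^2}{2}-\se,\qquad wy=\frac{1-w^2}{2}+\spr,\qquad\dot\spr=w\sq-y(\se+\spr).
\end{equation}
Differentiating the third equation gives $\dot y=-y^2-wy+2\se-\st$, which is the angular Einstein equation. Direct computation then shows
\begin{align}
\dot z&=1-\tfrac14z^2-\tfrac34y^2-\st\ \leq\ 2-z-\st,\label{Ric}\\
w(z-2)&=\tfrac12(1-w)(1-3w)+\spr,\label{alg}\\
\partial_s(rAy)&=rA(2\se-\st),\label{Tolman}\\
\partial_s\Big(\frac{\spr}{w}\Big)&=\sq-\frac1{w^2}\Big\{\frac mr(\se+2\spr)+\spr^2\Big\}.\label{hydro}
\end{align}

\begin{remark}\label{rem:cl}
These equations also hold for solutions of the classical equations with $\zeta<\infty$. In that case $\sq$ and $\st$ are $4\pi r^2$ times the moments \eqref{cl} of $|v_\perp|^2/\langle v\rangle$ and $1/\langle v\rangle$, so $\spr,\sq,\st\geq0$. Since $z\to2$ at the center, \eqref{Ric} gives $z\leq2$, and then \eqref{alg} gives $w\geq\frac13$. This is a version of the proof of \eqref{Buchdahl} in \cite{A1}.
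\end{remark}

\section{Local Weyl's law for varying metrics}

In this section the metrics are admissible, but they need not solve any equation. Every level is assumed to satisfy $0<\mu\leq1$ and $\mu<A(\infty)$. The following proposition requires no uniformity near the origin or at infinity.

\begin{proposition}[Local Weyl's law]\label{Weyl}
Let $\hbar_i\to0$ and $\mu_i\to\mu>0$. Suppose that $(A_i,w_i)\to(A,w)$ locally uniformly on $(0,\infty)$, where $A,w>0$. Then the sources \eqref{qu} of any $\Phi$-fillings at the levels $\mu_i$ satisfy
$$(\nu_i,\rho_i,p_i)(r)\to(\nu_\Phi,\rho_\Phi,p_\Phi)\big(r,\mu/A(r)\big)\quad\textup{locally uniformly on }(0,\infty).$$
\end{proposition}

We first prove upper bounds. Let $\Pi=\mathbf 1_{[-\mu,\mu]}(H_\kappa)$, and let $\varrho_\kappa$ be the sum of $n$ over the eigenfunctions of $H_\kappa$ with $|\omega|\leq\mu$.

\begin{lemma}\label{point}
If $J$ is an interval of length $\ell$ in the variable $x$, then
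$$\sup_J\varrho_\kappa\leq4\Big(\frac1\ell+\frac{\mu+\sup_JW}{\hbar}\Big)\|\mathbf 1_J\Pi\|^2.$$
\end{lemma}

\begin{proof}
A unit vector $g\in\operatorname{Ran}\Pi$ satisfies $\hbar\|\partial_xg\|_{L^2(J)}\leq(\mu+\sup_JW)\|\mathbf 1_J\Pi\|$. On $J$ we have
$$|g(x)|^2\leq\ell^{-1}\|g\|_{L^2(J)}^2+2\|g\|_{L^2(J)}\|\partial_xg\|_{L^2(J)}.$$
The supremum of $|g(x)|^2$ over such $g$ bounds each of $\sum a_j(x)^2$ and $\sum b_j(x)^2$.
\end{proof}

\begin{lemma}[Bounds for the sources]\label{upper}
Let $\Lambda\geq1$ and $k=\hbar|\kappa|/r$. For any filling at level $\mu$, the following hold with $C$ depending only on $\Lambda$.
\begin{enumerate}[$(i)$]
\item If $r\geq\hbar/\Lambda$ and $\Lambda^{-1}\leq A,w\leq\Lambda$ on $[r/2,2r]$, then $\hbar\varrho_\kappa(r)\leq C(1+k)^{-4}$ and $(\nu+\rho+|p|)(r)\leq C$.
\item If, in addition, $A\geq\mu+\Lambda^{-1}$ on $[r/2,2r]$, then $(\nu+\rho+|p|)(r)\leq C(\hbar/r)^4$.
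\item If $\Lambda^{-1}\leq A,w\leq\Lambda$ everywhere, then $\nu+\rho+|p|\leq C$ everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
The Pauli matrices anticommute, so
$$\operatorname{Re}\langle\sigma_3g,H_\kappa g\rangle=\int A|g|^2dx,\qquad\operatorname{Re}\langle\sigma_1g,H_\kappa g\rangle=\int K|g|^2dx.$$
Hence $\|H_\kappa g\|\geq E\|g\|$ for $g$ supported in $[r/2,2r]$, where $E$ is the larger of $\min A$ and $\min|K|$ on that interval. For a cutoff $\chi$ supported there, it follows that
$$(E-\mu)\|\chi\Pi\|\leq\hbar\|(\partial_x\chi)\Pi\|.$$
We apply this to three nested cutoffs and then use Lemma \ref{point}. The result is
$$\hbar\varrho_\kappa(r)\leq C(1+k)\min\big\{1,\ (\hbar/r)^6(E-\mu)_+^{-6}\big\}.$$
We have $E-\mu\geq c(1+k)$ for large $k$ in case $(i)$, and for all $k$ in case $(ii)$. Both statements now follow from
\begin{equation}\label{Riemann}
\nu+\rho+|p|\leq C\frac\hbar r\sum_\kappa k(1+k)\,\hbar\varrho_\kappa.
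\end{equation}

For $(iii)$, it remains to treat $r\leq r_1:=c\hbar$, where $c$ is small. Let $\kappa<0$; otherwise exchange $a$ and $b$. Since $|\kappa|/w\geq1$, \eqref{ode} implies
$$\partial_r|b|\leq\frac{C|a|}{\hbar},\qquad\partial_r\Big(\frac{|a|}{r}\Big)\geq-\frac{C|b|}{\hbar r}.$$
With $Q=\sup_{r\leq r_1}|a|/r<\infty$, we get $|b|\leq CQr^2/\hbar$, and then $Q\leq|a(r_1)|/r_1+Cc^2Q$. For small $c$, therefore,
$$n+|K\alpha|\leq C|\kappa|(r/\hbar)^2n(r_1)\quad\textup{for }r\leq r_1.$$
Thus the sources are bounded by $C\sum_\kappa\kappa^2\hbar\varrho_\kappa(r_1)$, which is at most $C$ by $(i)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Weyl}]
Let $r_i\to r_0>0$ and $A_0=A(r_0)$. First fix $k\neq0$ and integers $\kappa_i$ with $\hbar_i\kappa_i/r_i\to k$. We rescale unitarily by $x=x(r_i)+\hbar_i\xi$, and extend the resulting operator by zero to a self-adjoint operator $T_i$ on $L^2(\R;\mathbb C^2)$. On $C_c^\infty(\R)$, the operators $T_i$ converge strongly to
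$$T=-i\sigma_2\partial_\xi+A_0(k\sigma_1+\sigma_3).$$
This space is a core for $T$, so $T_i\to T$ in the strong resolvent sense.

The occupation numbers in this sector are $F_i(\omega)$, where $0\leq F_i\leq1$ and, locally uniformly off $\{0,\mu\}$,
$$F_i(\omega)\to F(\omega):=\Phi(\omega/\mu,r_0|k|)\mathbf 1_{(0,\mu)}(\omega).$$
Since $T$ has no eigenvalues, $F_i(T_i)\to F(T)$ weakly. By Lemma \ref{upper} $(i)$ and the Cauchy--Schwarz inequality, the kernels of $F_i(T_i)$ are locally uniformly bounded. By \eqref{ode}, so are their first derivatives. Hence the kernels converge pointwise. At $(0,0)$, the Fourier transform gives
$$\hbar_i\sum_{\kappa_j=\kappa_i}\theta_j\,u_ju_j^{T}(r_i)\to\frac{A_0}{4\pi}\int_\R F(A_0\langle v\rangle)\Big(1+\frac{k\sigma_1+\sigma_3}{\langle v\rangle}\Big)dv_1,$$
where $\langle v\rangle^2=1+k^2+v_1^2$. The same argument applies to $\omega F_i(\omega)$. Taking traces, we find
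$$\hbar_i\sum_{\kappa_j=\kappa_i}\theta_j(An_j,\omega_jn_j,P_j)(r_i)\to\frac{A_0^2}{2\pi}\int_\R F(A_0\langle v\rangle)\Big(1,\langle v\rangle,\frac{v_1^2}{\langle v\rangle}\Big)dv_1.$$

The sum over $\kappa$ in \eqref{qu} is the integral of a step function of $k$, with mesh $\hbar_i/r_i$. As in \eqref{Riemann}, it is dominated by $C(1+|k|)^{-2}$. Therefore
$$(\nu_i,\rho_i,p_i)(r_i)\to\frac1{4\pi^2}\iint_{\R^2}F(A_0\langle v\rangle)\Big(1,\langle v\rangle,\frac{v_1^2}{\langle v\rangle}\Big)|k|\,dk\,dv_1,$$
which is \eqref{cl} in cylindrical coordinates.
\end{proof}

\section{Buchdahl's inequality for Dirac fields}

Here we consider an arbitrary static solution, and all constants are absolute. A \textit{unit interval} is an interval of length one in the variable $s$. We often use that $A^{-2}ds=\frac{dx}{rA}$.

\begin{lemma}[Universal bounds]\label{univ}\leavevmode
\begin{enumerate}[$(i)$]
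\item (Acceleration) We have $|y|\leq C$. On every unit interval $I$, $\int_I(\se+\sn)\,ds\leq C$. If $\min_I\epsilon\leq\frac12$, then also $\int_I\sg\,ds\leq C$.
\item (Mass) $\sum_jc_j\omega_j\leq M$, $\ \int_\R rA\sg\,ds\leq3M$ and $|rAy|\leq3M$.
\item (Lapse and frequency) $C^{-1}\leq A\leq C$ for $r\geq4M$, and $\max_j\omega_j\geq c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Since $0<w\leq1$, the equation for $\dot w$ gives $\int_I\se\,ds\leq\frac32$.

Fix a shell, and let $f>0$ satisfy $|\dot f|\leq\frac32|\kappa|f$, that is, $|Df|\leq\frac34|K|f$. Then \eqref{weight} gives $\int fVn\leq4\omega\int fn$, first for $V=|K|$ and then for $V=A$. Combined with $(\int fn)^2\leq\int fVn\int fn/V$, this yields
$$\int fn\,dx\leq4\omega\int\frac{fn}{V}\,dx.$$
We choose $f=\psi V/(rA)$ with $\psi=e^{-|s-s_0|/2}$. For $V=A$ we have $|\dot f|\leq\frac32f$, which is always allowed. For $V=|K|$ we have $|\dot f|\leq\frac52f$, which is allowed if $|\kappa|\geq2$. In both cases, $n=O(r^{2|\kappa|})$ makes the integrals finite and the boundary terms zero. Thus
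\begin{equation}\label{key}
\int\psi\,\frac{Vn}{A^2}\,ds\leq4\int\psi\,\frac{\omega n}{A^2}\,ds.
\end{equation}
Summing with $V=A$ gives $\int\psi\sn\leq4\int\psi\se\leq C$. Summing with $V=|K|$ controls the remaining part of $\sg$ for the shells with $|\kappa|\geq2$. If a shell has $|\kappa|=1$, then $\min_I\epsilon\leq\frac12$ forces $r\geq\hbar/e$ on $I$, so $|K|\leq eA$ there. This proves the integral bounds.

Next, let $\tilde z=z-\int_{s_0}^s(1+\sn)$. On $[s_0-1,s_0+1]$ we have $|\tilde z-z|\leq C_0$. By \eqref{Ric}, $\partial_s\tilde z\leq-\tilde z^2/16$ wherever $|\tilde z|\geq2C_0$. If $|z(s_0)|>\max\{2C_0,16\}$, then $\tilde z$ blows up within distance one of $s_0$, backward if $z(s_0)>0$ and forward otherwise. This is impossible, so $z$ and $y$ are bounded.

$(ii)$ By \eqref{sys}, $rAy$ tends to $0$ at the center and to $M$ at infinity. Integrating \eqref{Tolman}, we obtain Tolman's formula
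$$M=\sum_jc_j\Big(2\omega_j-\int A\beta_j\,dx\Big).$$
By \eqref{one}, the right side is at least $\sum c_j\omega_j$. The other two bounds follow from this, \eqref{one} and \eqref{Tolman}.

$(iii)$ For $r\geq4M$ we have $w^2\geq\frac12$. There, $(ii)$ and $(i)$ give $|A-1|\leq5M/r$ and $|r\partial_r\log A|\leq C$, which proves the bounds on $A$.

Let $r(s_1)=4M$ and $\bar\omega=\max\omega_j$. For $s\geq s_1-10$ we still have $A\geq c$ and $r\geq cM$. Hence, by \eqref{one},
$$\int_{s_1-10}^\infty rA\se\,ds\leq C\sum_jc_j\omega_j\int An_j\,dx\leq C\bar\omega M.$$
Suppose that $\bar\omega$ is small. Since $\dot m=rw\se$, we get $w(s_1)\leq\frac34$, and also $\int_{s_1-10}^{s_1}\se\leq\frac1{20}$. The equation for $\dot w$ then gives $w\leq\frac45$ on $[s_1-10,s_1]$. Integrating it once more, we find $w(s_1)\geq10\cdot\frac9{50}-\frac1{20}>1$, a contradiction.
\end{proof}

By Lemma \ref{univ} $(i)$, each of $r$, $A$, $W$ and $\epsilon$ varies by a bounded factor on a unit interval. This allows us to localize the identities \eqref{Gordon}.

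\begin{lemma}[Averaged energy conditions]\label{energy}
Let $\mu\geq\max\omega_j$ and $\vartheta=\min\{1,A^2/\mu^2\}$. Let $\phi(s)\geq0$ be locally Lipschitz and zero near $-\infty$, with $\phi+|\dot\phi|$ polynomially bounded in $r$. Then
\begin{equation}\label{weak}
\min\Big\{\int\phi\spr\,ds,\ \int\phi\sq\,ds,\ \int\phi(\st-\vartheta\se)\,ds\Big\}\geq-C\int(\phi+|\dot\phi|)\,\epsilon\,\sg\,ds.
\end{equation}
Moreover, if $I$ is a unit interval and $I^*$ is the concentric interval of length three, then
\begin{equation}\label{strong}
\int_I\spr_-\,ds\leq C\max_I\sqrt\epsilon\int_{I^*}\sg\,ds.
\end{equation}
\end{lemma}

\begin{proof}
By a partition of unity, we may assume that $\phi$ is supported in a unit interval $I$. Fix a shell, and put
$$f=\frac{\phi}{rA},\qquad\mathcal R=\int(\phi+|\dot\phi|)\frac{\hbar A}{r}\,n\,\frac{dx}{rA}.$$
Since $\hbar A/r\leq\epsilon W$, it suffices to bound $\int fP$, $\int fK\alpha$ and $\int f(A\beta-\vartheta\omega n)$ from below by $-C\mathcal R$. We have
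$$\int|Df|n\,dx\leq C\mathcal R,\qquad\int\big(|D(fK)|+|D(fA)|\big)n\,dx\leq C\mathcal R\min_IW.$$
If $4\omega\geq\min_IW$, we integrate \eqref{Gordon} against $f/\omega$ and use $A^2/\omega\geq\vartheta\omega$. This gives the three bounds. If $4\omega<\min_IW$, then \eqref{weight} yields $\int fWn\leq4\int|Df|n\leq C\mathcal R$, while each of the three integrands is at most $2fWn$ in absolute value. This proves \eqref{weak}.

Let $j_\delta\geq0$ be a standard mollifier in $s$ of width $\delta=\max_I\sqrt\epsilon\leq1$. By \eqref{sys}, $|\dot\spr|\leq C\sg$, so $\int_I|\spr-j_\delta*\spr|\leq C\delta\int_{I^*}\sg$. By \eqref{weak},
$$(j_\delta*\spr)_-\leq C(j_\delta+|j_\delta'|)*(\epsilon\sg).$$
The integral of the right side over $I$ is also at most $C\delta\int_{I^*}\sg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} $(i)$]
Fix $s_0$. Put $\delta=\epsilon(s_0)^{1/2}$, $L=\log(1/\delta)$ and $I=[s_0,s_0+1]$. We may assume that $\delta$ is small. Since $\epsilon(s)\leq\delta^2e^{(s_0-s)_+}$, the integral of $\sg$ over any unit interval in $[s_0-L-2,\infty)$ is bounded. By \eqref{Ric} and \eqref{weak}, the function $z_\delta=j_\delta*z$ satisfies
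$$\dot z_\delta+z_\delta-2\leq C(j_\delta+|j_\delta'|)*(\epsilon\sg).$$
We multiply by $e^{s-s_0}$ and integrate from $s_0-L$. This gives $z_\delta-2\leq Ce^{-L}+CL\delta$ on $I$. By \eqref{Ric} and Lemma \ref{univ}, $\int_{I^*}|\dot z|\leq C$, so $\int_I|z-z_\delta|\leq C\delta$. Using also \eqref{alg} and \eqref{strong}, we obtain
$$\frac12\int_I(1-w)(1-3w)_+\,ds\leq\int_I\big((z-2)_++\spr_-\big)ds\leq CL\delta.$$
Suppose that $w(s_0)=\frac13-\eta$ with $\eta>0$. Since $\dot w\leq\frac12$, we have $w\leq\frac13-\frac\eta2$ on $[s_0,s_0+\eta]$, and the left side is at least $\eta^2/2$. Hence $\eta\leq C\sqrt{L\delta}\leq C\epsilon(s_0)^{1/5}$. The theorem follows from $2m/r=1-w^2$.
\end{proof}

\section{Quantum stars from classical stars}

The next proposition contains all of our existence results.

\begin{proposition}[Quantum stars from classical stars]\label{exist}
Let $1<\zeta_1\leq\zeta_2<\infty$. Assume either that $\Phi\equiv1$, or that $\zeta_1=\zeta_2$ is the central value of a classical star with profile $\Phi$ and $\mu<1$. Then, for all small $\hbar$ and every $\cN_*\in\R$, there is a quantum star with central value $\zeta\in[\zeta_1,\zeta_2]$ such that:
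\begin{enumerate}[$(i)$]
\item its data $(A,m,\mu,\cN)$ differ from those of the classical star with central value $\zeta$ by $o(1)$ as $\hbar\to0$, uniformly in $r$ and $\cN_*$;
\item $\cN>\cN_*$ implies $\zeta=\zeta_1$, and $\cN<\cN_*$ implies $\zeta=\zeta_2$.
\end{enumerate}
\end{proposition}

We use the Fan--Glicksberg theorem \cite{Fan,Gl}. Let $\mathcal X$ be a non-empty compact convex subset of a Hausdorff locally convex space. If a map from $\mathcal X$ to its non-empty convex subsets has a closed graph, then some point belongs to its own image.

\begin{proof}
The substitution $(A,\omega,\mu,u)\mapsto(\lambda A,\lambda\omega,\lambda\mu,\sqrt\lambda u)$ preserves the sources and \eqref{E}. We may thus normalize $\mu=1$, and restore $A(\infty)=1$ at the end. Let $A_\zeta$, $m_\zeta$ and $S_\zeta=(\rho_\zeta,p_\zeta)$ be the data of the classical stars in this normalization, so that $A_\zeta(\infty)>1$.

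\textit{Step 1: trial metrics.} For a bounded perturbation $\tilde S=(\tilde\rho,\tilde p)=O(r^{-4})$, set $d(r)=\int_0^rr'|\tilde S|\,dr'$. We define
$$m=\Big(m_\zeta+4\pi\int_0^rr'^2\tilde\rho\,dr'\Big)_+,$$
and we let $A$ solve the second equation in \eqref{E}, with $p=p_\zeta+\tilde p$ and $A(0)=1/\zeta$. Then $|m-m_\zeta|\leq4\pi\int_0^rr'^2|\tilde S|\leq4\pi rd(r)$. If $d(\infty)\leq\eta_0$ and $\eta_0$ is small, then $w\geq\frac14$ by Remark \ref{rem:cl}, and
$$|\partial_r\log(A/A_\zeta)|\leq C\big(r^{-2}|m-m_\zeta|+r|\tilde p|\big).$$
By Fubini's theorem, we conclude that
\begin{equation}\label{Volterra}
|A-A_\zeta|(r)+|w-w_\zeta|(r)\leq Cd(r).
\end{equation}

After decreasing $\eta_0$, there are $\Lambda,R\geq1$ such that all these metrics satisfy $\Lambda^{-1}\leq A,w\leq\Lambda$ everywhere, and $A\geq1+\Lambda^{-1}$ for $r\geq R/2$. They are admissible. Let $\nu$, $S=(\rho,p)$ and $\cN$ now denote the sources and the particle number of any $\Phi$-filling at level one in such a metric. By Lemma \ref{upper},
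\begin{equation}\label{dom}
\nu+|S-S_\zeta|\leq B(1+r)^{-4},\qquad\cN\leq B,
\end{equation}
where $B$ is independent of $\hbar\leq1$, $\zeta$ and $\tilde S$.

\textit{Step 2: an invariant set.} Let $\nu^{\rm cl}$ and $S^{\rm cl}$ be the classical sources \eqref{cl} in the same metric. The functions \eqref{cl} are locally Lipschitz in $h$, so \eqref{Volterra} gives
\begin{equation}\label{clLip}
|\nu^{\rm cl}-\nu_\zeta|+|S^{\rm cl}-S_\zeta|\leq C_1d(r)\mathbf 1_{r\leq R}.
\end{equation}
Put $\lambda=2C_1R$, and for $0\leq\eta\leq\eta_0$ define
$$\mathcal B_\eta:=\Big\{\tilde S:\ |\tilde S|\leq B(1+r)^{-4},\quad d(r)\leq\eta e^{-\lambda(R-r)_+}\textup{ for all }r\Big\}.$$
This set is convex, and it is compact and metrizable in the weak topology of $L^2(0,\infty)$. Because of the pointwise bound on $\tilde S$, the map $(\zeta,\tilde S)\mapsto(A,w)$ is continuous into the uniform norm. So the metrics coming from $[\zeta_1,\zeta_2]\times\mathcal B_{\eta_0}$ form a compact set. Proposition \ref{Weyl}, \eqref{dom} and dominated convergence now imply
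$$\delta(\hbar):=\sup\int_0^\infty(r+r^2)\big(|\nu-\nu^{\rm cl}|+|S-S^{\rm cl}|\big)dr\to0,$$
where the supremum is over these metrics and all fillings. Take $\eta=2e^{\lambda R}\delta(\hbar)$, which is at most $\eta_0$ for small $\hbar$. For $\tilde S\in\mathcal B_\eta$, \eqref{clLip} gives
$$\int_0^rr'|S-S_\zeta|\,dr'\leq\frac{C_1R}{\lambda}\eta e^{-\lambda(R-r)_+}+\delta(\hbar)\leq\eta e^{-\lambda(R-r)_+}.$$
That is, $S-S_\zeta\in\mathcal B_\eta$.

\textit{Step 3: the fixed point.} Fix such an $\hbar$, and let $\operatorname{pr}$ be the nearest-point projection onto $[\zeta_1,\zeta_2]$. On $\mathcal X=[\zeta_1,\zeta_2]\times\mathcal B_\eta\times[0,B]$, consider the map
$$(\zeta,\tilde S,\cN')\mapsto\Big\{\big(\operatorname{pr}(\zeta+\cN_*-\cN'),\ S-S_\zeta,\ \cN\big):\ \textup{all $\Phi$-fillings at level one}\Big\}.$$
Its values are non-empty convex subsets of $\mathcal X$, because $S$ and $\cN$ are linear in the occupation numbers.

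To see that the graph is closed, take a convergent sequence in $\mathcal X$. By \eqref{one}, only a fixed finite set of $\kappa$ contributes, and the positive eigenvalues are at least $\Lambda^{-1}$. As functions of $x$, both $A$ and $A/r-1/x$ converge uniformly. Indeed, they converge locally uniformly, while $A/r-1/x=O(x)$ near zero and $A-A(\infty)=O(1/x)$ at infinity, uniformly along the sequence. Hence the operators $H_\kappa$ converge in the norm resolvent sense. Their eigenvalues in a neighborhood of $[0,1]$ converge. The eigenfunctions converge in $L^2$, and by \eqref{ode} also locally uniformly. Along a subsequence the occupation numbers converge to those of a filling of the limit metric. Then $\cN$ converges, and $S$ converges in $L^2$ by \eqref{dom}.

We therefore have a fixed point. There $\rho_\zeta+\tilde\rho=\rho\geq0$, so the positive part in the definition of $m$ is inactive and \eqref{E} holds. Statement $(i)$ follows from \eqref{Volterra}, \eqref{clLip} and $\delta(\hbar)\to0$. In particular $M>0$, so the fixed point is a quantum star. Statement $(ii)$ follows from $\zeta=\operatorname{pr}(\zeta+\cN_*-\cN)$.
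\end{proof}

\section{Properties of the Fermi stars}

We now use that every state below the Fermi level is occupied. The first lemma shows that few particles can have very small energy, whatever the geometry near the center may be.

\begin{lemma}[Low-energy states]\label{low}
There is an absolute constant $C$ such that every Fermi star satisfies
$$\cN\leq CM\qquad\textup{and}\qquad\sum_{\omega_j\leq\delta}c_j\leq C\delta\cN\quad\textup{for all }\delta>0.$$
\end{lemma}

\begin{proof}
By Lemma \ref{univ} $(iii)$, $\mu\geq c$. For the second bound, we may assume that $\delta$ is small. Fix $\kappa$, divide $\R$ into unit intervals, and let $\Omega$ be the union of those on which $\min W\leq4\delta$. Then $W\leq C\delta$ on $\Omega$. Since $dx/ds=r/A\geq\hbar/W$, each of these intervals has $x$-length $\ell\geq\hbar/(C\delta)$. Let $|\Omega|$ be their total $x$-length.

By \eqref{one}, an eigenfunction with $|\omega|\leq\delta$ has $\int_\Omega n\,dx\geq\frac12$. Applying Lemma \ref{point} at level $\delta$, we see that $H_\kappa$ has at most $C\delta|\Omega|/\hbar$ eigenvalues in $[-\delta,\delta]$.

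On each interval in $\Omega$, consider $g=(a,0)$ with $a$ in the span of the first $\lfloor\mu\ell/(2\pi\hbar)\rfloor$ Dirichlet eigenfunctions of $-\partial_x^2$. Then $\|H_\kappa g\|\leq(\mu/2+C\delta)\|g\|$, and $\mu/2+C\delta<\mu$. By the min-max principle for $H_\kappa^2$, there are at least $c|\Omega|/\hbar$ eigenvalues in $(-\mu,\mu)$.

Summing over $\kappa$ with weight $\hbar^3|\kappa|$ and using \eqref{sym}, we obtain the second bound. By Lemma \ref{univ} $(ii)$, it implies $\cN\leq C\delta\cN+M/\delta$, which gives the first.
\end{proof}

In the rest of this section, we consider Fermi stars with $M\geq M_0>0$ and $\hbar$ small, and constants may depend on $M_0$. By Theorem \ref{thm:B} $(i)$ and Lemma \ref{univ},
\begin{equation}\label{outer}
w\geq\tfrac14,\qquad C^{-1}\leq A\leq C,\qquad|A-1|+r|\partial_rA|\leq\frac{CM}{r}\qquad\textup{for }r\geq\frac{M}{100}.
\end{equation}
Far from the center, the kinetic energy available to a particle is much smaller than its potential energy.

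\begin{lemma}[Fermi momentum at large radii]\label{far}
For $r\geq\max\{1,M/4\}$,
$$\Big(1-\frac{A(r)^2}{\mu^2}\Big)_+\leq Cr^{-1/7}\,\frac Mr.$$
\end{lemma}

\begin{proof}
Suppose that $q^2:=\mu^2-A(r)^2>0$. By \eqref{outer}, $q^2\leq CM/r$, and $\mu^2-A^2\geq q^2/2$ on $J=[r,r+d]$, where $d=cq^2r^2/M\leq r$. The $x$-length of $J$ is at least $cd$.

Assume first that $qd\geq C_0\hbar$ with $C_0$ large. Then there are at least $cqd/\hbar$ orthonormal functions $a\in H_0^1(J)$ with $\hbar\|\partial_xa\|\leq q/4$. For $1\leq\kappa\leq cqr/\hbar$, we have $|K|\leq q/4$ on $J$. Hence $g=(a,0)$ satisfies
$$\|H_\kappa g\|^2=\|Aa\|^2+\|\hbar\partial_xa+Ka\|^2\leq\mu^2-q^2/4,$$
and consequently $\|\mathbf 1_{(-\mu,\mu)}(H_\kappa)g\|^2\geq q^2/4$. We sum over $a$ and use \eqref{sym}. The sum of $\int_Jn\,dx$ over the shells of $H_\kappa$ and $H_{-\kappa}$ with $0<\omega<\mu$ is therefore at least $cq^3d/\hbar$. All these shells are full, so Lemma \ref{univ} $(ii)$ and \eqref{one} give
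$$M\geq\sum_jc_j\int_JAn_j\,dx\geq c\hbar^3\Big(\frac{qr}{\hbar}\Big)^2\frac{q^3d}{\hbar}\geq\frac{cq^7r^4}{M}.$$
This says that $q^2r/M\leq C(M^3r)^{-1/7}$. If instead $qd<C_0\hbar$, then $q^2r/M\leq C(Mr)^{-1/3}$. Since $\mu\geq c$, the lemma follows in both cases.
\end{proof}

Such a small pressure cannot support the weight of any outer layer.

\begin{corollary}[Tightness of the mass]\label{tight}
For $R\geq\max\{1,M/4\}$,
$$1-\frac{m(2R)^2}{M^2}\leq C\big(R^{-1/7}+\hbar^{1/2}\big).$$
In particular, $M\leq C$ for all small $\hbar$.
\end{corollary}

\begin{proof}
Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put $\phi=r^2\chi(r/R)$ and $\phi_1=r\partial_r\phi\geq0$. We integrate \eqref{hydro} against $\phi$. Using $dm=rw\se\,ds$ and \eqref{outer}, we get
\begin{equation}\label{balance}
\frac{M^2-m(2R)^2}{2}\leq\int(\phi\sq+\phi_1\spr)\,ds+CM\int_{r\geq R}r\spr_-\,ds.
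\end{equation}
Note that $\epsilon\leq\hbar/r$, and that $\int_{r\geq R/e}r\sg\,ds\leq CM$ by Lemma \ref{univ} $(ii)$. Thus \eqref{strong} bounds the last term in \eqref{balance} by $C\hbar^{1/2}M^2$. Next, we write
$$\phi\sq+\phi_1\spr=(\phi+\phi_1)(1-\vartheta)\se-(\phi+\phi_1)(\st-\vartheta\se)-\phi\spr-\phi_1\sq.$$
By Lemma \ref{far}, the first term on the right contributes at most $CR^{-1/7}M^2$. By \eqref{weak}, the other three contribute at most $C\hbar M$. This proves the inequality. If $M\geq4$, we take $R=M/4$. Since $m(2R)\leq R$, we get $\frac{15}{16}\leq C(M^{-1/7}+\hbar^{1/2})$, so $M$ is bounded.
\end{proof}

\section{Classical stars from Fermi stars}

\begin{proposition}[Classical stars from Fermi stars]\label{compact}
Every sequence of Fermi stars with $\hbar_i\to0$ and $\inf M_i>0$ has a subsequence which converges to an Oppenheimer--Volkoff star, in the sense of Theorem \ref{main} $(iii)$.
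\end{proposition}

\begin{proof}
By Corollary \ref{tight}, $M_i$ is bounded. By Theorem \ref{thm:B} $(i)$, $w_i\geq\frac13-o(1)$ uniformly on $[r_0,\infty)$, for each $r_0>0$. Lemma \ref{univ} then shows that $\log A_i$ is uniformly bounded and uniformly Lipschitz on compact subsets of $(0,\infty)$. By Lemma \ref{upper} $(i)$, so is $m_i$. Passing to a subsequence, we may assume that $(A_i,m_i)\to(A,m)$ locally uniformly, $M_i\to M>0$ and $\mu_i\to\mu>0$.

Proposition \ref{Weyl} gives locally uniform convergence of the sources to those of the ideal Fermi gas in the limit metric. Since $0\leq m\leq\frac49r$, the limit solves \eqref{E}. By \eqref{outer}, it satisfies \eqref{BC}. By Corollary \ref{tight}, $m(\infty)=M$. Hence $(A,m,\mu)$ is an Oppenheimer--Volkoff star. In particular, $A\leq1$.

It remains to show that the regions of small and of large $r$ contribute little to $\cN_i$. We drop the index $i$. For a fixed Lipschitz function $0\leq f(r)\leq1$, we have $|Df|\leq\hbar\|\partial_rf\|_\infty A$. So \eqref{weight}, \eqref{one} and Lemma \ref{univ} $(ii)$ give
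\begin{equation}\label{cut}
\sum_jc_j\int fAn_j\,dx\leq\sum_jc_j\int f\omega_jn_j\,dx+o(1).
\end{equation}
First let $f=0$ for $r\leq R$ and $f=1$ for $r\geq2R$, with $R$ large. The sum on the right equals $\int f\frac Aw\,dm$. Thus the region $r\geq2R$ contributes at most $C(M-m(R))+o(1)$ to $\cN$, which is small by Corollary \ref{tight}.

Next let $f$ decrease from $1$ at $r=r_0$ to $0$ at $r=2r_0$. By \eqref{cut}, \eqref{Tolman} and $|y|\leq C$,
$$\sum_jc_j\int f\omega_jn_j\,dx\leq\int f\,rA(2\se-\st)\,ds+o(1)=-\int rAy\,df+o(1)\leq Cr_0+o(1).$$
We split the shells at $\omega_j=\sqrt{r_0}$ and apply Lemma \ref{low} to the lower ones. It follows that the region $r\leq r_0$ contributes at most $C\sqrt{r_0}+o(1)$ to $\cN$. In between, the integrand of \eqref{number} converges uniformly. Therefore the particle numbers converge.
\end{proof}

\section{Proof of the main theorem}

Theorem \ref{main} $(iii)$ is Proposition \ref{compact}. Theorem \ref{main} $(i)$ and Theorem \ref{thm:EV} are the case $\zeta_1=\zeta_2$ of Proposition \ref{exist}.

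\begin{proof}[Proof of Theorem \ref{main} $(ii)$]
By Theorem \ref{thm:OV}, there are $1<\zeta_1<\zeta_2<\infty$ with $\cN(\zeta_1)<\min J$ and $\cN(\zeta_2)>\max J$. We apply Proposition \ref{exist} with $\cN_*=\hbar^3N\in J$. If $\cN>\cN_*$, then $\zeta=\zeta_1$ and $\cN=\cN(\zeta_1)+o(1)$, which is impossible for small $\hbar$. The case $\cN<\cN_*$ is excluded in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} $(iv)$]
By continuity at $\zeta=\infty$, the numbers $M_{\OV}$ and $\cN_{\OV}$ are also the suprema over finite $\zeta$. So part $(i)$ gives the lower bounds. Suppose that there are Fermi stars with $\hbar_i\to0$ and either $M_i\geq M_{\OV}+\delta$ or $\cN_i\geq\cN_{\OV}+\delta$, for some $\delta>0$. By Lemma \ref{low}, $\inf M_i>0$ in both cases. Part $(iii)$ then produces an Oppenheimer--Volkoff star which exceeds one of the two maxima, a contradiction.
\end{proof}

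\appendix

\section{The Oppenheimer--Volkoff family}\label{app:OV}

We prove Theorem \ref{thm:OV}. The argument for the finite radius follows Ramming and Rein \cite{RaRe}. For the dynamical system, see \cite{HRU}, and for a Lyapunov function of the kind used below, see \cite{BS}.

For finite $\zeta$, the equations for $m$ and $h=\mu/A$ form a Volterra system. The estimate \eqref{Volterra} gives local existence, uniqueness and continuous dependence. The solution is global, because $h$ decreases and $w\geq\frac13$ by Remark \ref{rem:cl}.

For any non-vacuum solution, including one with $\zeta=\infty$, let $R=\sup\{r:h(r)>1\}$. The density is non-increasing, and $\rho\geq c(h-1)_+^{3/2}$. For $r\leq R/2$, \eqref{E} gives $\log h(r)\geq m(r)/(2r)$. Hence $m\geq c(rm)^{3/2}$, that is, $r^3m(r)\leq C$. It follows that $R<\infty$. So the exterior is a Schwarzschild metric, and the normalization $A(\infty)=1$ gives $\mu<1$. Since $M\leq8m(R/2)$, we also get $MR^3\leq C$, and therefore $M^2\leq C\rho(0)$. Together with $\cN\leq3M$, this gives the limits as $\zeta\to1$.

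It remains to study $\zeta=\infty$. In the variables $\tau=\log r$, $X=w^2$, $V=4\pi r^2\rho$ and $\xi=1/h$, the equations become
$$X'=1-X-2V,\qquad V'=V(2-\gamma_1Y),\qquad\xi'=\xi Y,\qquad Y=\frac{1-X+2\gamma_2V}{2X}.$$
Here $\gamma_1=h\partial_h\rho_\Phi/\rho_\Phi$ and $\gamma_2=p_\Phi/\rho_\Phi$. They extend to even $C^1$ functions of $\xi$ near zero, with $\gamma_1(0)=4$ and $\gamma_2(0)=\frac13$. On the invariant quadrant $\mathcal Q=\{\xi=0,\ X>0,\ V>0\}$, we have
$$X\frac{d}{d\tau}\Big(2X-\frac87\log X+V-\frac3{14}\log V\Big)=-2\Big(X-\frac47\Big)^2-\frac43\Big(V-\frac3{14}\Big)^2.$$
So every orbit in $\mathcal Q$ tends to $(\frac47,\frac3{14},0)$. This equilibrium is hyperbolic, with eigenvalues $(-3\pm i\sqrt{47})/4$ and $\frac12$. For a small fixed $\xi_0>0$, its unstable curve meets $\{\xi=\xi_0\}$ in one point $Z$. By the Hartman--Grobman theorem, if points with $\xi>0$ converge to a point of $\mathcal Q$, then their forward orbits cross $\{\xi=\xi_0\}$ at points converging to $Z$.

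Fix a small $v_0>0$, and suppose that a star has $V\leq v_0$ and $\xi\leq\xi_0$ on $(-\infty,\tau_0]$. Since $1-X=2\int_{-\infty}^\tau e^{\tau'-\tau}V\,d\tau'$, we have $Y\leq Cv_0$ there, and so $V'\geq V$. This implies $Y\leq CV$ and $\int_{-\infty}^{\tau_0}Y\,d\tau\leq Cv_0$. Therefore $\xi(\tau_0)\leq2/\zeta$.

For $\zeta=\infty$ this is impossible, so $V\geq v_0$ along a sequence $\tau\to-\infty$. As $V\leq3m/r\leq\frac32$ and $\inf X>0$, the orbit accumulates at a point of $\mathcal Q$. Since $\xi$ is increasing, the orbit passes through $Z$. For large finite $\zeta$, the same estimate shows that $V$ reaches $v_0$ while $\xi\leq2/\zeta$. So the crossing points of these stars tend to $Z$ as $\zeta\to\infty$.

A crossing point determines $r$, $m$ and $h$, and hence the whole star. Thus the unstable curve yields the unique star with $\zeta=\infty$, and this star is the limit of the others, locally uniformly on $(0,\infty)$. Consequently $M(\zeta)$ is continuous at infinity. So is $\cN(\zeta)$, because the particle number within radius $r$ is at most $3m(r)\leq\frac32r$.

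\section{Sharpness of Buchdahl's inequality}

We prove Theorem \ref{thm:B} $(ii)$ by quantizing thin shells of the kind discovered by Andr\'easson \cite{A2}. We need them to belong to stars with $\mu<1$, so we give the classical argument in full. Let
$$\Phi(E,L)=\min\{1,(L-1)_+\}.$$
Quantum stars with this profile have $\kappa_0>1/\hbar$. By Theorem \ref{thm:EV} and Theorem \ref{thm:B} $(i)$, it suffices to prove the following.

\begin{proposition}
For each $\zeta\in(1,\infty)$, there is a classical star with this profile, central value $\zeta$ and $\mu<1$. Moreover, $\inf w\to\frac13$ as $\zeta\to\infty$.
\end{proposition}

\begin{proof}
The solution is flat for $r\leq1/\zeta$. By Remark \ref{rem:cl}, it continues globally, with $w\geq\frac13$ and $0\leq y\leq z\leq2$. Suppose that $h\geq1$ everywhere. Then $m\not\equiv0$ and $\log h\geq m/r$, so $r\sqrt{h^2-1}\to\infty$. For large $r$, the restriction on $L$ is thus negligible, and $\rho\geq c(m(r)/r)^{3/2}$ on $[r/2,r]$. This gives $r^3m(r)\leq C$, which is absurd. Hence the support is compact and $\mu<1$.

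Now let $\zeta\to\infty$, and put $s=0$ at $r=1/\zeta$. For $0\leq s\leq2$, both $h$ and $1/r$ are comparable to $\zeta$. The function $\log(rh)$ vanishes at $s=0$ and has the bounded derivative $3w-z$. For fixed $\eta>0$, \eqref{cl} gives $\se\geq c_\eta\zeta^2$ wherever $rh\geq1+\eta$. Since $\int_0^2\se\,ds\leq2$, we conclude that $rh\leq1+o(1)$ on $[0,1]$.

The occupied momenta satisfy $|v_\perp|\geq1/r$ and $\langle v\rangle\leq h$. Therefore $\sq\geq(rh)^{-2}\se$, and so $\int_0^1(\spr+\st)\,ds=o(1)$. Fix $\delta\in(0,1)$. By \eqref{Ric}, $z\geq2-C\delta-o(1)$ on $[0,\delta]$. Furthermore,
$$\int_0^\delta(3w-2)\,ds\leq\log(rh)\big|_{s=\delta}\leq o(1).$$
Hence $w\leq\frac34$ on a subset of $[0,\delta]$ of measure at least $\delta/5-o(1)$. This subset contains a point where $\spr=o(1)$. At that point, \eqref{alg} gives $3w-1\leq C\delta+o(1)$. Since $\delta$ is arbitrary, the proof is complete.
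\end{proof}

\end{document}
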